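\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\PV}{\mathrm{PV}}

\title{Maximin-Ratio Screening on an Arbitrary Support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers several products to an additive buyer and knows only a set that contains the valuation vector. \citet{wang} found the mechanism with the best worst-case revenue ratio when this set is a box, and for some related families. We characterize the optimal ratio and construct an optimal mechanism for every compact set, and separate selling remains optimal on every Cartesian product. For convex sets, nature has an optimal strategy on a single curve. For polytopes, one linear program of polynomial size yields a $(1-\epsilon)$-optimal mechanism. When the upper bounds on bundle values are submodular, the solution is explicit whatever the lower bounds are: the seller charges an entry fee and applies one random discount to a list of bundle prices. Finally, we give a necessary and sufficient condition on the support for randomized grand bundling to be robustly optimal.
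\end{abstract}

\section{Introduction}

Revenue-maximizing mechanisms for several products are rarely explicit, and they depend on a distribution that the seller seldom knows. An alternative is to assume only that the valuation vector lies in a known set $\cV$, and to maximize the worst-case ratio between the seller's revenue and that of a seller who knows the distribution. The main theorem of \citet{wang} solves this problem when $\cV$ is a box: each product is sold separately at a random price, and the ratio is the root of a scalar equation. That paper also treats bounds on the blocks of a partition, subsets of a box that retain its worst-case distribution, and ``$\rho$-scaled invariant'' sets, on which grand bundling is optimal.

These cases leave out simple kinds of information. If the seller knows a range for each of two products and a cap on their sum, then the result available in general is a lower bound \citep[Corollary~5]{wang}. The difficulty is that the known proofs start from a guess of a comonotonic worst case. On a general support no worst case need be comonotonic.

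We remove all assumptions on the shape of $\cV$. Theorem~\ref{thm:general} gives the optimal ratio and an optimal mechanism for every compact support. The idea is to drop participation constraints and ask how much utility the buyer can be given if every type must pay a fraction $\gamma$ of its total value. One mechanism is best for all types at once, and its utility function is a limit of fixed points of explicit contractions. The optimal ratio is the value of $\gamma$ at which the worst-off type gets zero. On convex supports, nature's problem reduces to the choice of one curve (Theorem~\ref{thm:convex}). On polytopes it can be solved to any accuracy in time polynomial in the number of products (Proposition~\ref{prop:lp}).

We then extend the closed form. Suppose that the upper bounds $f(S)$ on bundle values are submodular, as they are when they come from a hierarchy of product categories. The lower bounds may be arbitrary, even nonconvex. Theorem~\ref{thm:discount} shows that it is optimal to charge an entry fee, draw one random factor $\theta$, and offer each bundle $S$ at price $\theta f(S)$. The ratio solves a scalar equation that reduces to Wang's on a box. If valuations are only known to be monotone, rather than additive, the same mechanism is optimal without submodularity (Proposition~\ref{prop:monotone}).

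Last, we replace two sufficient conditions in \citet{wang} by exact ones. Theorem~\ref{thm:bundle} identifies the compact supports on which grand bundling is optimal. For convex supports the condition is precisely $\rho$-scaled invariance. Proposition~\ref{prop:box} identifies the subsets of a box on which the guarantee for the box cannot be improved.

\subsection{Literature Review}

For one product with a known support, \citet{bs} minimize regret and \citet{em} maximize the ratio. Finding a ratio as the zero of a weighted regret is a standard device; see \citet{abb}. For several products, \citet{carroll} proves that separation maximizes worst-case revenue given the marginals, and \citet{krk} prove that it minimizes regret on a box. \citet{cz} obtain bundling along a partition from moment conditions on its blocks. Sufficient conditions for grand bundling under informational ambiguity are given by \citet{dr} and \citet{cz}. For the ratio objective with several products, the results of \citet{wang} are the most general that we know of.

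The closest work in method is \citet{bd,bd2}. They fix a prior, let nature choose the buyers' information, and show that one-dimensional signals suffice for nature. The numerator in Theorem~\ref{thm:convex} is a one-buyer version of their informational virtual objective, and we do not claim this form of the dual as new. Their buyers can hold any posterior mean, so their model has no counterpart of a nonconvex support. The Markov chains in Theorem~\ref{thm:general} are a form of the dual flows of \citet{carroll} and \citet{cdw}.

We borrow three further tools. Reducing all prices in proportion to control the buyer's choice appears in \citet{mp}. The revenue identity for a log-uniformly scaled price list is from \citet{ctt}, who use it for logarithmic approximations; we show that with an entry fee such scaling is exactly optimal. The vector constructed in Lemma~\ref{lem:fill} is essentially the lexicographically optimal base of \citet{fuj}.

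\subsection*{Notation}

Let $\cJ=\{1,\dots,J\}$ and $Q=[0,1]^J$. For $v\in\R^J_+$ and $S\subseteq\cJ$, write $v(S)=\sum_{j\in S}v_j$ and $|v|=v(\cJ)$. For $z\in\R^J$, let
\[
h(z)=\sum_{j\in\cJ} z_j^+=\max_{q\in Q}q\cdot z .
\]
Inequalities, minima and maxima of vectors are coordinatewise. $\Delta(\cV)$ is the set of Borel probability measures on $\cV$, and $C(\cV)$ is the space of continuous functions with the supremum norm.

\section{Model Formulation}

The buyer's valuation lies in a nonempty compact set $\cV\subseteq\R^J_+\setminus\{0\}$. Put $\ell=\min_{\cV}|v|>0$ and $m=\max_{\cV}|v|$. A mechanism $M$ consists of Borel maps $q:\cV\to Q$ and $t:\cV\to\R_+$. Its utility function is $u(v)=q(v)\cdot v-t(v)$. It is incentive compatible (IC) if $u(y)\ge q(v)\cdot y-t(v)$ for all $v,y\in\cV$, and individually rational (IR) if $u\ge0$. Let $\cM$ be the set of IC and IR mechanisms, let $\Rev(M,\F)=\int t\,d\F$, and let $\Rev(\OPT,\F)=\sup_{M\in\cM}\Rev(M,\F)$. A mechanism is \emph{robustly optimal} if it attains
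\begin{equation}\label{eq:problem}
\cR^*(\cV)=\sup_{M\in\cM}\ \inf_{\F\in\Delta(\cV)}\frac{\Rev(M,\F)}{\Rev(\OPT,\F)} .
\end{equation}
Lemma~1 of \citet{wang} holds on any support. Its proof, like all proofs not given in the text, is in the appendix.

\begin{lemma}\label{lem:point}
For every $M\in\cM$, the infimum in \eqref{eq:problem} equals $\inf_{v\in\cV}t(v)/|v|$.
\end{lemma}

A \emph{menu} is a compact set of options $(q,t)\in Q\times\R$. Each type takes a best option, with ties broken toward the highest price and then lexicographically. This choice is Borel and IC. We do not add an outside option to menus, and we check IR separately. For $w\in C(\cV)$, define
\[
P_w(q)=\max_{y\in\cV}\{q\cdot y-w(y)\},\qquad q\in Q .
\]
This is the lowest price at which $q$ gives no type $y$ more than $w(y)$. The ``menu $P_w$'' offers each $q\in Q$ at price $P_w(q)$.

For $\gamma\in[0,1]$, let $\cU_\gamma$ be the set of utility functions of IC mechanisms, \emph{not necessarily IR}, with $t(v)\ge\gamma|v|$ on $\cV$. These functions are Lipschitz. The set contains $|v|-\gamma m$, which comes from selling everything at price $\gamma m$. For $\beta\in(0,1)$, define $T=T_{\beta,\gamma}$ on $C(\cV)$ by
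\begin{equation}\label{eq:T}
Tw(v)=\max_{q\in Q}\{q\cdot v-\beta P_w(q)\}-(1-\beta)\gamma|v| .
\end{equation}
The operator is order preserving, and $T(w+c)=Tw+\beta c$ for constants $c$. It is therefore a contraction, with a unique fixed point $w_{\beta,\gamma}$. The next lemma connects $T$ with mechanisms in both directions.

\begin{lemma}\label{lem:T}
\textup{(i)} If $u\in\cU_\gamma$, then $u\le Tu$, and hence $u\le w_{\beta,\gamma}$.

\textup{(ii)} If $w\le Tw$, then under the menu $\beta P_w$ each type $v$ pays at least $\beta\gamma|v|$ and gets utility at least $w(v)$.
\end{lemma}

\begin{proof}
(i) IC says that $P_u(q(v))=t(v)$. Taking $q=q(v)$ in \eqref{eq:T} gives
\[
Tu(v)\ge u(v)+(1-\beta)\big(t(v)-\gamma|v|\big)\ge u(v).
\]
Thus $u\le T^nu$ for all $n$, and $T^nu\to w_{\beta,\gamma}$.

(ii) Suppose that $v$ chooses $q$. Its utility is
\[
q\cdot v-\beta P_w(q)=Tw(v)+(1-\beta)\gamma|v|\ge w(v)+(1-\beta)\gamma|v| .
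\]
Since $w(v)\ge q\cdot v-P_w(q)$, it follows that $(1-\beta)P_w(q)\ge(1-\beta)\gamma|v|$. So the price $\beta P_w(q)$ is at least $\beta\gamma|v|$.
\end{proof}

Letting $\beta$ tend to one removes the loss in part (ii) and produces our candidate mechanism.

\begin{proposition}\label{prop:U}
The limit $U_\gamma=\lim_{\beta\uparrow1}w_{\beta,\gamma}$ exists and satisfies
\begin{equation}\label{eq:error}
U_\gamma\le w_{\beta,\gamma}\le U_\gamma+(1-\beta)m .
\end{equation}
It is the pointwise largest element of $\cU_\gamma$. The mechanism $M_\gamma$ given by the menu $P_{U_\gamma}$ has utility function $U_\gamma$ and charges each type $v$ at least $\gamma|v|$.
\end{proposition}

It remains to choose $\gamma$ so that $M_\gamma$ is IR. Define $\Phi(\gamma)=\min_{v\in\cV}U_\gamma(v)$.

\begin{lemma}\label{lem:root}
For $0\le\gamma<\gamma'\le1$,
\[
(\gamma'-\gamma)\ell\le\Phi(\gamma)-\Phi(\gamma')\le(\gamma'-\gamma)m .
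\]
The function $\Phi$ has a unique zero $\gamma^*$, and $\gamma^*\in(0,1]$.
\end{lemma}

\section{Optimality of the Mechanism $M_{\gamma^*}$}

We first prove optimality on an arbitrary support. We then simplify nature's strategy on convex supports, and finally obtain closed forms from bounds on bundles.

\subsection{General Supports}

The pair $(\E_\mu y,\E_\mu w(y))$, for $\mu\in\Delta(\cV)$, ranges over the convex hull of the graph of $w$, which is compact. The minimax theorem therefore turns \eqref{eq:T} into
\begin{equation}\label{eq:Tdual}
Tw(v)=\min_{\mu\in\Delta(\cV)}\big\{h(v-\beta\E_\mu y)+\beta\E_\mu w(y)\big\}-(1-\beta)\gamma|v| .
\end{equation}
By Carath\'eodory's theorem, some minimizer has finite support. Equation \eqref{eq:Tdual} describes a dynamic program for nature. By a \emph{chain} we mean a Markov chain $X_0,X_1,\dots$ in $\cV$ with a deterministic start and finitely supported transitions.

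\begin{theorem}\label{thm:general}
For every nonempty compact $\cV\subseteq\R^J_+\setminus\{0\}$, the mechanism $M_{\gamma^*}$ is robustly optimal, and
\begin{equation}\label{eq:chain}
\cR^*(\cV)=\gamma^*=\inf_{\beta\in(0,1)}\ \inf_{\text{chains }X}\
\frac{\sum_{k\ge0}\beta^k\,\E\, h\big(X_k-\beta\,\E[X_{k+1}\mid X_k]\big)}{(1-\beta)\sum_{k\ge0}\beta^k\,\E|X_k|} .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:point}, the seller can guarantee $\gamma$ if and only if $\cU_\gamma$ contains a nonnegative function. By Proposition~\ref{prop:U}, this happens if and only if $\Phi(\gamma)\ge0$, and in that case $M_\gamma$ guarantees $\gamma$. Lemma~\ref{lem:root} now gives $\cR^*(\cV)=\gamma^*$ and the optimality of $M_{\gamma^*}$.

Let $w=w_{\beta,\gamma^*}$, and let $N$ and $D$ be the numerator and denominator in \eqref{eq:chain}. For every chain, \eqref{eq:Tdual} gives
\[
w(X_k)-\beta\,\E[w(X_{k+1})\mid X_k]\le h\big(X_k-\beta\,\E[X_{k+1}\mid X_k]\big)-(1-\beta)\gamma^*|X_k| .
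\]
Equality holds if the transitions are minimizers in \eqref{eq:Tdual}. Multiply by $\beta^k$, take expectations and sum over $k$. Together with \eqref{eq:error}, this gives
\begin{equation}\label{eq:gap}
0\le\min_X\,(N-\gamma^*D)=\min_{\cV}w\le(1-\beta)m .
\end{equation}
Since $D\ge\ell$, letting $\beta\uparrow1$ proves \eqref{eq:chain}.
\end{proof}

The operator $T$ preserves sums of functions of disjoint groups of products. Separation therefore depends only on the product structure of a box, and not on its sides being intervals. The following is the analogue for our objective of the theorem of \citet{carroll}.

\begin{corollary}\label{cor:product}
Let $\cV=\cV_1\times\dots\times\cV_K$, with compact factors of any shape and dimension. Let $\Phi_k$ be the function $\Phi$ for $\cV_k$. Then $\cR^*(\cV)$ is the unique root of $\sum_k\Phi_k(\gamma)=0$. It is attained by running a separate IC and IR mechanism for each factor.
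\end{corollary}

\subsection{Convex Supports}

A \emph{curve} is a Borel map $x:(0,1]\to\cV$. Think of $\tau\in(0,1]$ as a uniformly distributed quantile, and set $z(\tau)=\tau x(\tau)$ and $z(0)=0$. The total positive variation of the ``revenue curves'' $z_1,\dots,z_J$ is
\[
\PV(x)=\sup_{0=\tau_0<\dots<\tau_n=1}\ \sum_{i=1}^n h\big(z(\tau_i)-z(\tau_{i-1})\big).
\]
If $z$ is nondecreasing, then $\PV(x)=|x(1)|$. The next bound does not require convexity.

\begin{lemma}\label{lem:curve}
Every curve $x$ and every $M\in\cM$ satisfy $\int_0^1t(x(\tau))\,d\tau\le\PV(x)$. Consequently,
\[
\cR^*(\cV)\le\frac{\PV(x)}{\int_0^1|x(\tau)|\,d\tau}.
\]
\end{lemma}

\begin{theorem}\label{thm:convex}
If $\cV$ is convex, then
\begin{equation}\label{eq:curve}
\cR^*(\cV)=\min_{\text{curves }x}\ \frac{\PV(x)}{\int_0^1|x(\tau)|\,d\tau},
\end{equation}
and the minimum is attained. Let $\F^*$ be the law of $x^*(\tau)$ for a minimizer $x^*$ and uniform $\tau$. Then
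\[
\Rev(M_{\gamma^*},\F^*)=\Rev(\OPT,\F^*)=\gamma^*\,\E_{\F^*}|v| .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:T}, the fixed point $w_{\beta,\gamma^*}$ is convex. By Jensen's inequality, replacing $\mu$ with the point mass at its mean does not increase the objective in \eqref{eq:Tdual}. So the minimum in \eqref{eq:gap} is attained by a deterministic sequence $y_0,y_1,\ldots$ in $\cV$. Let $N$ and $D$ be its numerator and denominator.

Define $z_\beta$ by linear interpolation between the values $z_\beta(\beta^k)=\beta^ky_k$. On $[\beta^{k+1},\beta^k]$, the point $x_\beta(\tau)=z_\beta(\tau)/\tau$ is a convex combination of $y_k$ and $y_{k+1}$. Thus $x_\beta$ is a curve, and $\PV(x_\beta)=N$. Using $1/\tau\ge\beta^{-k}$ on the same interval,
\[
\int_0^1|x_\beta|\,d\tau\ge(1-\beta)\sum_{k\ge0}\frac{\beta^k|y_k|+\beta^{k+1}|y_{k+1}|}{2}\ge D-(1-\beta)m .
\]
By \eqref{eq:gap}, it follows that
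\[
\PV(x_\beta)\le\gamma^*\int_0^1|x_\beta|\,d\tau+2(1-\beta)m\le3m .
\]

Each coordinate of $z_\beta$ is nonnegative and starts at zero, so its total variation is at most $6m$. By Helly's selection theorem, $x_\beta$ converges pointwise to a curve $x^*$ along some sequence $\beta\uparrow1$. The functional $\PV$ is lower semicontinuous under pointwise convergence, and the integrals converge by bounded convergence. Hence $\PV(x^*)\le\gamma^*\int_0^1|x^*|\,d\tau$. With Lemma~\ref{lem:curve}, this proves \eqref{eq:curve}. For any minimizer, the same lemma gives
\[
\Rev(\OPT,\F^*)\le\PV(x^*)=\gamma^*\,\E_{\F^*}|v|\le\Rev(M_{\gamma^*},\F^*). \qedhere
\]
\end{proof}

It follows that $M_{\gamma^*}$ and the distribution proportional to $|v|\,d\F^*$ form a saddle point of the game with payoff $\E[t(v)/|v|]$ used by \citet{wang}. The worst case need not be comonotonic. On the segment from $(1,0)$ to $(0,2)$, the only comonotonic distributions are point masses, yet $\cR^*<1$ by Corollary~\ref{cor:sandwich} below. Convexity cannot be dropped from Theorem~\ref{thm:convex}. For $\cV=\{1,2\}\subseteq\R$, every curve has $\PV(x)\ge\int_0^1x\,d\tau$, while Section~\ref{sec:bundle} shows that $\cR^*=2/3$.

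Truncating nature's sequence gives an algorithm that needs no grid on $\cV$.

\begin{proposition}\label{prop:lp}
Let $\cV$ be convex, $\epsilon\in(0,1)$, $\beta=1-\epsilon$ and $n=\lceil\epsilon^{-1}\ln(m/(\epsilon\ell))\rceil$. Define
\begin{equation}\label{eq:lp}
\hat\gamma=\min_{y_0,\dots,y_n\in\cV}\
\frac{\sum_{k<n}\beta^kh(y_k-\beta y_{k+1})+\beta^n|y_n|}{(1-\beta)\sum_{k<n}\beta^k|y_k|+\beta^nm}.
\end{equation}
Let $w=T_{\beta,\hat\gamma}^{\,n}w_0$, where $w_0(v)=|v|-\hat\gamma m$. Then the menu $\beta P_w$ is IR and guarantees the ratio $(1-\epsilon)\hat\gamma$, while $\cR^*(\cV)\le(1+\epsilon)\hat\gamma$.
\end{proposition}

Suppose that $\cV$ is given by linear inequalities, for example by bounds on any collection of bundles. Then \eqref{eq:lp} is a linear-fractional program in $O(nJ)$ variables, and hence a linear program after rescaling. The price $P_w(q)$ is the value of a linear program whose objective is affine in $q$. Dualizing it shows that a best option for any given type is also found by a linear program of polynomial size.

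\subsection{Closed Forms from Bounds on Bundles}

Let $f:2^{\cJ}\to\R_+$ be monotone with $f(\emptyset)=0$, and suppose that
\[
\cV\subseteq D_f=\{v\in\R^J_+: v(S)\le f(S)\text{ for all }S\subseteq\cJ\}.
\]
Facing the prices $\theta f(S)$, type $v$ gets utility $G_v(\theta)=\max_S\{v(S)-\theta f(S)\}$. Consider the equation
\begin{equation}\label{eq:delta}
\min_{v\in\cV}\int_\delta^1G_v(\theta)\,\frac{d\theta}{\theta}=\delta f(\cJ).
\end{equation}
Its left side is continuous and nonincreasing in $\delta$, and vanishes at $\delta=1$. It tends to infinity as $\delta\downarrow0$, because $G_v(\theta)\ge\ell-\theta f(\cJ)$. So there is a unique root $\delta\in(0,1)$. Put $\gamma_f=1/\ln(1/\delta)$.

\begin{definition}[Random Discount Mechanism]
The buyer pays the entry fee $\gamma_f\delta f(\cJ)$. The seller then draws $\theta\in[\delta,1]$ with density $\gamma_f/\theta$, and the buyer takes one bundle $S$, possibly empty, at price $\theta f(S)$.
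\end{definition}

\begin{proposition}\label{prop:discount}
The random discount mechanism is IC and IR, and it guarantees the ratio $\gamma_f$.
\end{proposition}

Call $\cV$ \emph{upward closed in $D_f$} if $v\in\cV$, $y\in D_f$ and $y\ge v$ imply $y\in\cV$. This says that all information other than $f$ bounds the valuation from below. Recall that $f$ is submodular if $f(S\cup S')+f(S\cap S')\le f(S)+f(S')$ for all $S,S'$. The next lemma lets us find a box inside $\cV$ that is as hard for the seller as $\cV$ itself.

\begin{lemma}\label{lem:fill}
Let $f$ be submodular and $a\in D_f$. There is $b\in D_f$ with $b\ge a$ and $|b|=f(\cJ)$ such that $G_a(\theta)=\sum_j(a_j-\theta b_j)^+$ for all $\theta\in(0,1]$.
\end{lemma}

\begin{theorem}\label{thm:discount}
Suppose that $f$ is submodular and that $\cV$, convex or not, is upward closed in $D_f$. Then the random discount mechanism is robustly optimal, and $\cR^*(\cV)=1/\ln(1/\delta)$, where $\delta$ solves \eqref{eq:delta}.
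\end{theorem}

\begin{proof}
Let $a$ attain the minimum in \eqref{eq:delta}, and take $b$ from Lemma~\ref{lem:fill}. Every $v$ with $a\le v\le b$ lies in $D_f$, and hence in $\cV$. We use Wang's worst-case curve for this box: let $\omega=\max\{a,\delta b\}$ and $x(\tau)=\min\{\omega/\tau,b\}$. Then $z(\tau)=\min\{\omega,\tau b\}$ is nondecreasing, so $\PV(x)=|\omega|$.

For $\tau\le\delta$ we have $|z(\tau)|=\tau f(\cJ)$. For $\tau\ge\delta$ we have $\omega_j-z_j(\tau)=(a_j-\tau b_j)^+$, so $|z(\tau)|=|\omega|-G_a(\tau)$. By \eqref{eq:delta},
\begin{equation}\label{eq:area}
\int_0^1|x(\tau)|\,d\tau=\delta f(\cJ)+|\omega|\ln(1/\delta)-\int_\delta^1G_a(\tau)\frac{d\tau}{\tau}=|\omega|\ln(1/\delta).
\end{equation}
Lemma~\ref{lem:curve} gives $\cR^*(\cV)\le\gamma_f$, and Proposition~\ref{prop:discount} gives the reverse inequality.
\end{proof}

For a box $\prod_j[\underline v_j,\overline v_j]$, take $f(S)=\overline v(S)$. Then \eqref{eq:delta} becomes
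\[
\sum_j\int_\delta^1(\underline v_j-\theta\overline v_j)^+\,\frac{d\theta}{\theta}=\delta|\overline v| .
\]
With $\delta=e^{-1/\gamma}$, this is the equation $\phi(\gamma)=0$ in Theorem~1 of \citet{wang}. More generally, suppose that upper bounds are given on a family of bundles that covers $\cJ$, any two of which are nested or disjoint. These bounds define a set $D_f$ with $f$ submodular, where $f(S)$ is the largest value of $v(S)$ that they allow \citep{edmonds}. Theorem~\ref{thm:discount} then applies with lower bounds on any bundles at all.

\begin{example}
Let $\cV=\{v\in[1,2]\times[0,2]:v_1+v_2\le3\}$, so that $f(\{1\})=f(\{2\})=2$ and $f(\cJ)=3$. The minimum in \eqref{eq:delta} is at $a=(1,0)$, where $G_a(\theta)=(1-2\theta)^+$. The equation becomes $\ln(1/\delta)=1+\ln2+\delta$, so $\cR^*\approx0.540$. The two partitions in Corollary~5 of \citet{wang} guarantee about $0.507$ and $0.477$.
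\end{example}

\begin{example}
Take a graph on $\cJ$ with at least one edge. Let $\cV$ consist of the $v\in[0,1]^J$ with $\max\{v_i,v_j\}=1$ on every edge $ij$, and let $f(S)$ be the size of $S$. Then \eqref{eq:delta} reads $k(\ln(1/\delta)-1+\delta)=\delta J$, where $k$ is the size of a minimum vertex cover. The optimal ratio thus determines $k$, so one should not expect Proposition~\ref{prop:lp} to have an efficient analogue on nonconvex supports.
\end{example}

Submodularity is needed only to keep nature's valuations additive. Suppose instead that a type is a monotone set function $v$ with $v(\emptyset)=0$, and that an allocation is a lottery over bundles. Consistent bounds on any collection of bundles that includes $\cJ$ can then be written as $p\le v\le f$, with $p$ and $f$ monotone and zero at $\emptyset$.

\begin{proposition}\label{prop:monotone}
Let the support consist of all monotone valuations $v$ with $p\le v\le f$, where $p(\cJ)>0$. The random discount mechanism is robustly optimal. Its ratio is $1/\ln(1/\delta)$, where
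\[
\int_\delta^1\max_S\{p(S)-\theta f(S)\}\,\frac{d\theta}{\theta}=\delta f(\cJ).
\]
\end{proposition}

\section{Optimality Conditions for Bundling and Separation}\label{sec:bundle}

We return to additive valuations. A \emph{grand bundling} mechanism treats $\cJ$ as one product, whose value lies in the compact set $\Xi=\{|v|:v\in\cV\}$. We first record the solution of this one-product problem; compare \citet{em}. For $\xi\in\Xi$, let
\[
A(\xi)=\sup\Big\{\sum_{i=1}^n\Big(1-\frac{\xi_{i-1}}{\xi_i}\Big):\ \ell=\xi_0<\dots<\xi_n=\xi,\ \ \xi_i\in\Xi\Big\}.
\]
Inserting a point never decreases the sum, and $1-r\le\ln(1/r)$. Hence, for $\xi<\xi'$ in $\Xi$,
\begin{equation}\label{eq:A}
1-\xi/\xi'\le A(\xi')-A(\xi)\le\ln(\xi'/\xi)\le\xi'/\xi-1 .
\end{equation}
In particular, $A$ is continuous and strictly increasing.

Put $\gamma_B=1/(1+A(m))$ and $\alpha(\xi)=\gamma_B(1+A(\xi))$. By \eqref{eq:A}, the mechanism $q(v)=\alpha(|v|)\one$, $t(v)=\gamma_B|v|$ is IC. Its utility is $u_B(v)=\gamma_BA(|v|)|v|\ge0$, so it guarantees $\gamma_B$. If $\Xi$ is an interval, then $\gamma_B=1/(1+\ln(m/\ell))$.

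\begin{definition}[Widening Subset]
For $K\subseteq\cV$, write $K_\xi=\{y\in K:|y|=\xi\}$. The set $K$ is \emph{widening} if $K_\ell\neq\emptyset$ and, for every $v\in K$ and every $\xi\in\Xi$ with $\xi>|v|$, the point $\xi v/|v|$ lies in the convex hull of $K_\xi$.
\end{definition}

In \citet{wang}, the set $\cV$ is called $\rho$-scaled invariant if $\xi\rho\in\cV$ for all $\xi\in\Xi$, where $\rho\ge0$ and $|\rho|=1$. The points $\xi\rho$ then form a widening subset.

\begin{theorem}\label{thm:bundle}
Some grand bundling mechanism is robustly optimal on $\cV$ if and only if $\cV$ has a widening subset. In that case $\cR^*(\cV)=\gamma_B$. For convex $\cV$, this holds if and only if $\cV$ is $\rho$-scaled invariant for some $\rho$.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Let $K$ be widening, and let $M\in\cM$ satisfy $t(v)\ge\gamma|v|$ on $\cV$. Take $v\in K_\xi$ and $\xi'\in\Xi$ with $\xi'>\xi$. Some $y\in K_{\xi'}$ has $q(v)\cdot y\ge(\xi'/\xi)\,q(v)\cdot v$. IC then gives
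\[
\frac{u(y)}{\xi'}\ge\frac{u(v)+t(v)}{\xi}-\frac{t(v)}{\xi'}\ge\frac{u(v)}{\xi}+\gamma\Big(1-\frac{\xi}{\xi'}\Big).
\]
Apply this repeatedly along any finite increasing sequence in $\Xi$ from $\ell$ to $m$. The first type has $u\ge0$ and the last has $u\le(1-\gamma)m$. Hence $\gamma A(m)\le1-\gamma$, that is, $\gamma\le\gamma_B$.

The one-product support $\Xi$ is itself widening. So $\gamma_B$ is always the best ratio among grand bundling mechanisms.

\emph{Necessity.} Suppose that $\cR^*(\cV)=\gamma_B$, and write $\gamma=\gamma_B$ and $U=U_\gamma$. Proposition~\ref{prop:U} gives $U\ge u_B$. We claim that the compact set $K=\{v\in\cV:U(v)=u_B(v)\}$ is widening. By Theorem~\ref{thm:general}, $U$ vanishes at some point. There $u_B$ vanishes too, so the point lies in $K_\ell$.

Suppose that the convex hull condition fails for some $v_0\in K$ and some $\xi_1\in\Xi$ with $\xi_1>|v_0|$. Strict separation within the hyperplane of total $\xi_1$ gives $\lambda\in\R^J$ with $\lambda\cdot v_0>0$ and $\lambda\cdot y<0$ on $K_{\xi_1}$. (Take $\lambda=\one$ if $K_{\xi_1}$ is empty.) By compactness, there is $s\in(|v_0|,\xi_1)$ such that $\lambda\cdot y<0$ for all $y\in K$ with $s\le|y|\le\xi_1$. Let
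\[
\xi_2=\max(\Xi\cap[\ell,s]),\qquad L(v)=\alpha(\xi_2)|v|-\gamma\xi_2 .
\]
IC of the bundling mechanism gives $U\ge u_B\ge L$ on $\cV$.

We have $U>L$ on the compact set $\{v\in\cV:|v|\ge s,\ \lambda\cdot v\ge0\}$. Indeed, if $|v|\le\xi_1$, then $v\notin K$. If $|v|>\xi_1$, then $u_B(v)\ge\alpha(\xi_1)|v|-\gamma\xi_1>L(v)$, because the last inequality holds weakly at total $\xi_1$ and $\alpha(\xi_1)>\alpha(\xi_2)$. Therefore, for small $\epsilon>0$,
\begin{equation}\label{eq:slack}
U(v)>L(v)+\epsilon\lambda\cdot v\qquad\text{for all }v\in\cV\text{ with }|v|\ge s .
\end{equation}

Add to the menu of $M_\gamma$ the options $(\alpha(\xi)\one+\epsilon\lambda,\ \gamma\xi)$ for $\xi\in\Xi$ with $\xi\le\xi_2$. They are feasible for small $\epsilon$, since $0<\gamma\le\alpha(\xi)\le\alpha(\xi_2)<1$. For a type with $|v|\ge s$, the option indexed by $\xi_2$ is a best new option, and by \eqref{eq:slack} the type keeps its old choice. For a type with $|v|<s$, the option indexed by $|v|$ is a best new option, and it costs $\gamma|v|$. So every type still pays at least $\gamma|v|$. But $v_0$ now gets $U(v_0)+\epsilon\lambda\cdot v_0>U(v_0)$, which contradicts the maximality of $U$ in $\cU_\gamma$.

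\emph{Convex supports.} If $K$ is widening and $v_0\in K_\ell$, convexity gives $\xi v_0/\ell\in\cV$ for all $\xi\in\Xi$. This is $\rho$-scaled invariance with $\rho=v_0/\ell$.
\end{proof}

Without convexity the two conditions differ. The L-shaped set $(\{1\}\times[1,2])\cup([1,2]\times\{1\})$ is widening, so bundling is optimal on it, but it is not $\rho$-scaled invariant for any $\rho$. On convex supports we can also bound the loss from bundling when it is not optimal.

\begin{corollary}\label{cor:sandwich}
Let $\cV$ be convex, let $H=m/\ell$, and let $W$ be the Lambert function. Then
\[
\frac1{1+\ln H}\le\cR^*(\cV)\le\frac1{1+W((H-1)/e)} .
\]
For every $H\ge1$, each bound is attained by a convex support with two products.
\end{corollary}

The lower bound is the guarantee of grand bundling. Numerically, its smallest ratio to the upper bound is about $0.63$. This figure does not depend on the number of products.

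We close with separation. Let $B=\prod_j[\underline v_j,\overline v_j]$, with $\underline v\ne0$ and all $\overline v_j>0$. Put $\delta=e^{-1/\cR^*(B)}$ and $\omega=\max\{\underline v,\delta\overline v\}$. The worst-case distribution for $B$ found by \citet{wang} has support
\[
\Gamma=\big\{\min\{\omega/\tau,\overline v\}:0<\tau\le1\big\}.
\]
By Corollary~3 of that paper, further information does not help the seller as long as it retains this distribution. Conversely, excluding a neighborhood of any one point of $\Gamma$ does help.

\begin{proposition}\label{prop:box}
A nonempty compact set $\cV\subseteq B$ satisfies $\cR^*(\cV)=\cR^*(B)$ if and only if $\Gamma\subseteq\cV$.
\end{proposition}

\section{Summary}

We have characterized the maximin ratio and an optimal mechanism on every compact support. On convex supports nature needs only one curve, and on polytopes the problem can be approximated efficiently. With submodular upper bounds, an entry fee and a random discount are exactly optimal, and this contains the known solutions for boxes and partitions. Grand bundling is optimal exactly when the support has a widening subset. For additive valuations with upper bounds that are not submodular, our solution is variational and algorithmic rather than in closed form. We have not treated several buyers or moment information.

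\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:point}]
IR gives $\Rev(\OPT,\F)\le\E_\F|v|$, so each ratio in \eqref{eq:problem} is at least $\inf_v t(v)/|v|$. If $\F$ is the point mass at $v$, then posting the price $|v|$ for the grand bundle earns $|v|$, and the ratio equals $t(v)/|v|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:U}]
Let $U$ be the pointwise supremum of $\cU_\gamma$. Lemma~\ref{lem:T}(i) gives $U\le w_{\beta,\gamma}$. Apply Lemma~\ref{lem:T}(ii) to $w_{\beta,\gamma}$, and raise all prices by $(1-\beta)m$. Each type then pays at least $\gamma|v|$, so $U\ge w_{\beta,\gamma}-(1-\beta)m$. Thus $w_{\beta,\gamma}\to U$ uniformly, $U$ is continuous, and \eqref{eq:error} holds.

Fix $v$, and take mechanisms with utilities $u_n\in\cU_\gamma$ and $u_n(v)\to U(v)$. The options that they assign to $v$ are bounded, so they have a limit point $(q,t)$. It satisfies
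\[
t\ge\gamma|v|,\qquad q\cdot v-t=U(v),\qquad q\cdot y-t\le U(y)\quad\text{for all }y\in\cV .
\]
Hence $t=P_U(q)$. No option of the menu $P_U$ gives $v$ more than $U(v)$, so $(q,t)$ is a best option for $v$. By the tie-breaking rule, $v$ pays at least $\gamma|v|$. In particular, $U\in\cU_\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:root}]
Lowering all payments of $M_{\gamma'}$ by $(\gamma'-\gamma)\ell$ shows that $U_{\gamma'}+(\gamma'-\gamma)\ell\in\cU_\gamma$. Raising all payments of $M_\gamma$ by $(\gamma'-\gamma)m$ shows that $U_\gamma-(\gamma'-\gamma)m\in\cU_{\gamma'}$. These facts give the two inequalities, so $\Phi$ is continuous and strictly decreasing. Finally, $U_0(v)=|v|$ and $U_1\le0$, so $\Phi(0)>0\ge\Phi(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
Lemma~\ref{lem:T} and Proposition~\ref{prop:U} do not use $\ell>0$, so they apply to each factor, even if it contains the origin. If $w(v)=\sum_kw_k(v^k)$ with $v^k\in\cV_k$, then $P_w$ and $Tw$ are the sums of the corresponding objects for the factors. The fixed points therefore add. Hence $U_\gamma(v)=\sum_kU_{\gamma,k}(v^k)$ and $\Phi=\sum_k\Phi_k$.

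On each factor, run its mechanism $M_{\gamma^*}$ with $\Phi_k(\gamma^*)$ added to all payments. The utility becomes $U_{\gamma^*,k}-\Phi_k(\gamma^*)\ge0$. Payments remain nonnegative, because $P_w\ge-\min w$ for every $w$. The added constants sum to zero, so the total payment is at least $\gamma^*|v|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:curve}]
Let $0<\tau'<\tau\le1$, and let $(q,t)$ be the option of type $x(\tau)$. By IC,
\[
\tau u(x(\tau))-\tau'u(x(\tau'))\le q\cdot\big(z(\tau)-z(\tau')\big)-(\tau-\tau')t\le h\big(z(\tau)-z(\tau')\big)-(\tau-\tau')t .
\]
Fix $\beta\in(0,1)$ and $\sigma\in(\beta,1]$, and sum over the pairs $(\tau,\tau')=(\sigma\beta^k,\sigma\beta^{k+1})$. Since $u$ is bounded, the left sides add up to $\sigma u(x(\sigma))\ge0$. Thus
\[
(1-\beta)\sum_{k\ge0}\sigma\beta^k\,t\big(x(\sigma\beta^k)\big)\le\PV(x).
\]
Integrating against $d\sigma/\sigma$ over $(\beta,1]$ gives
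\[
(1-\beta)\int_0^1t(x(\tau))\,d\tau\le\PV(x)\ln(1/\beta).
\]
Now let $\beta\uparrow1$. The second claim follows from Lemma~\ref{lem:point}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lp}]
A constant sequence shows that $\hat\gamma\le1$. Write $T=T_{\beta,\hat\gamma}$. Every iterate $T^kw_0$ is convex, so point masses suffice in \eqref{eq:Tdual}. By induction, $w(y_0)$ is the minimum over $y_1,\dots,y_n$ of the numerator in \eqref{eq:lp} minus $\hat\gamma$ times the denominator. Hence $\min_\cV w=0$.

Since $w_0\in\cU_{\hat\gamma}$, we have $w_0\le Tw_0$, and so $w\le Tw$. By Lemma~\ref{lem:T}(ii), the menu $\beta P_w$ is IR and guarantees $\beta\hat\gamma$, however ties are broken.

For the last claim, assume that $\hat\gamma<\gamma^*$. We have $U_{\hat\gamma}(v)\le|v|=w_0(v)+\hat\gamma m$. Lemma~\ref{lem:T}(i) then gives $U_{\hat\gamma}\le T^nU_{\hat\gamma}\le w+\beta^n\hat\gamma m$. By Lemma~\ref{lem:root} and the choice of $n$,
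\[
(\gamma^*-\hat\gamma)\ell\le\Phi(\hat\gamma)\le\beta^n\hat\gamma m\le\epsilon\hat\gamma\ell . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:discount}]
Each type takes a best bundle $S_\theta$ for every $\theta$, so the mechanism is IC. The expected utility of type $v$ is
\[
\gamma_f\Big(\int_\delta^1G_v(\theta)\,\frac{d\theta}{\theta}-\delta f(\cJ)\Big),
\]
which is nonnegative by \eqref{eq:delta}. The function $G_v$ is piecewise linear, with $G_v'(\theta)=-f(S_\theta)$ away from its breakpoints and $G_v(1)=0$. The expected payment is therefore
\[
\gamma_f\delta f(\cJ)+\gamma_f\int_\delta^1f(S_\theta)\,d\theta=\gamma_f\big(\delta f(\cJ)+G_v(\delta)\big)\ge\gamma_f\,v(\cJ). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fill}]
Call $S$ tight for $y\in D_f$ if $y(S)=f(S)$. If $S$ and $S'$ are tight, then
\[
y(S\cup S')=f(S)+f(S')-y(S\cap S')\ge f(S)+f(S')-f(S\cap S')\ge f(S\cup S'),
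\]
so their union is tight.

Let $\xi$ increase from $1$. Keep $y_j=\xi a_j$ until $j$ belongs to a tight set, and freeze $y_j$ from then on. The vector stays in $D_f$, and every $j$ with $a_j>0$ is eventually frozen. In a second stage, raise the remaining coordinates one at a time until each belongs to a tight set. Call the result $b$. Then $b\ge a$, and $\cJ$ is tight for $b$.

Since $b\in D_f$, we have $G_a(\theta)\le\sum_j(a_j-\theta b_j)^+$. Let $S$ be the set frozen in the first stage by time $\xi=1/\theta$. It is a union of tight sets, so $b(S)=f(S)$. Moreover, $\theta b_j\le a_j$ on $S$ and $\theta b_j\ge a_j$ off $S$. Thus $a(S)-\theta f(S)=\sum_j(a_j-\theta b_j)^+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:monotone}]
View a type as a vector indexed by bundles, and $q$ as a probability vector on bundles. The proofs of Lemmas~\ref{lem:point} and~\ref{lem:curve} and of Proposition~\ref{prop:discount} are unchanged if $|v|$ means $v(\cJ)$ and $h(z)=\max_Sz_S$. Here $h\ge0$ because $z_\emptyset=0$. The minimum in \eqref{eq:delta} is attained at $v=p$. It remains to find a matching curve.

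Let $c=\delta f(\cJ)+G_p(\delta)$. Define $\zeta(\tau)=\tau f(\cJ)$ on $[0,\delta]$ and $\zeta(\tau)=c-G_p(\tau)$ on $[\delta,1]$. The function $G_p$ is convex, with slopes in $[-f(\cJ),0]$. So $\zeta$ is concave and nondecreasing, and $\zeta(1)=c$. Set
\[
z_S(\tau)=\int_0^\tau\min\{f(S),\zeta'(r)\}\,dr,\qquad x_S(\tau)=z_S(\tau)/\tau .
\]
Then $x_S(\tau)$ is monotone in $S$ and at most $f(S)$. Since $\zeta'$ is nonincreasing and equals $f(\cJ)$ on $(0,\delta)$, for each $S$ there is $\theta\in[\delta,1]$ with
\[
z_S(1)=\theta f(S)+c-\zeta(\theta)=\theta f(S)+G_p(\theta)\ge p(S).
\]
Concavity of $z_S$ gives $x_S(\tau)\ge z_S(1)\ge p(S)$. Thus $x$ is a curve in the support.

Every increment of $z_S$ is at most the corresponding increment of $z_{\cJ}=\zeta$, so $\PV(x)=c$. The calculation in \eqref{eq:area}, with $c$ in place of $|\omega|$ and $p$ in place of $a$, gives $\int_0^1x_{\cJ}\,d\tau=c\ln(1/\delta)$. Lemma~\ref{lem:curve} completes the proof.
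\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sandwich}]
The lower bound is $\gamma_B$. By Theorem~\ref{thm:bundle}, it is attained on a segment of a ray.

For the upper bound, take $a,b\in\cV$ with $|a|=\ell$ and $|b|=m$. Put $r=W((H-1)/e)$ and $\delta=e^{-1-r}$, so that $\delta(m-\ell)=r\ell$. Consider the curve $x(\tau)=a+\min\{1,\delta/\tau\}(b-a)$. Its revenue curve $z(\tau)=(\tau-\delta)^+a+\min\{\tau,\delta\}b$ is nondecreasing. Hence
\[
\PV(x)=\ell(1+r),\qquad\int_0^1|x|\,d\tau=\ell+\delta(m-\ell)\big(1+\ln(1/\delta)\big)=\ell(1+r)^2 ,
\]
and Lemma~\ref{lem:curve} gives $\cR^*(\cV)\le1/(1+r)$.

On the box $\{\ell\}\times[0,m-\ell]$, equation \eqref{eq:delta} reads $\ell(\ln(1/\delta)-1+\delta)=\delta m$. Our $\delta$ solves it, so this box attains the bound by Theorem~\ref{thm:discount}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:box}]
Write $\gamma=\cR^*(B)$. Restricting a mechanism to $\cV$ shows that $\cR^*(\cV)\ge\gamma$. If $\Gamma\subseteq\cV$, then Lemma~\ref{lem:curve} and \eqref{eq:area}, with $a=\underline v$ and $b=\overline v$, give equality.

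Now suppose that some point of $\Gamma$ lies outside $\cV$. Choose a smooth, compactly supported $\chi\ge0$ that is positive at this point and vanishes on $\cV$. For small $\epsilon>0$, the function $g(y)=\gamma|y|-\epsilon\chi(y)$ is increasing in each coordinate. On $B'=\prod_j[\delta\overline v_j/2,\overline v_j]$, define
\[
\Psi(y)=|y|-\int_0^1g\big(\min\{y/\tau,\overline v\}\big)\,d\tau .
\]
Differentiation gives the first identity below, and integration by parts in $\tau$ gives the second:
\begin{equation}\label{eq:Psi}
\partial_j\Psi(y)=1-\int_{y_j/\overline v_j}^1\partial_jg\big(\min\{y/\tau,\overline v\}\big)\frac{d\tau}{\tau}\le1,
\qquad y\cdot\nabla\Psi(y)-\Psi(y)=g(y).
\end{equation}

Write $\Psi=\Psi_0+\epsilon\Psi_1$, where $\Psi_1(y)=\int_0^1\chi(\min\{y/\tau,\overline v\})\,d\tau$. We have $\partial_j\Psi_0(y)=1+\gamma\ln(y_j/\overline v_j)$, so $\Psi_0$ is strongly convex on $B'$. By \eqref{eq:Psi}, $\nabla\Psi_1$ is Lipschitz on $B'$. For small $\epsilon$, therefore, $\Psi$ is strongly convex and $\partial_j\Psi<0$ on the face $y_j=\delta\overline v_j/2$.

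On $B\cap B'$, the unique minimizer of $\Psi_0$ is $\omega$, and $\Psi_0(\omega)=0$ by \eqref{eq:area}. Also $\Psi_1\ge0$ and $\Psi_1(\omega)>0$. Hence $\Psi$ has a positive minimum on $B\cap B'$.

For $v\in\cV$, let $y(v)$ minimize $\Psi$ over $\{y\in B':y\ge v\}$. Set $q(v)=\nabla\Psi(y(v))$ and $t(v)=g(y(v))$. If $y_j(v)<\overline v_j$, then optimality gives $q_j(v)\ge0$; otherwise $q_j(v)=1$ by \eqref{eq:Psi}. So $q(v)\in Q$, and in particular $y_j(v)>\delta\overline v_j/2$. Optimality then forces $q_j(v)=0$ whenever $y_j(v)>v_j$. By \eqref{eq:Psi}, the utility of $v$ is $\Psi(y(v))$. For any other type $v'$, convexity gives
\[
q(v')\cdot v-t(v')\le q(v')\cdot y(v)-t(v')=\Psi(y(v'))+q(v')\cdot\big(y(v)-y(v')\big)\le\Psi(y(v)).
\]
The mechanism is therefore IC, and $t(v)\ge g(v)=\gamma|v|$. Since $y(v)\in B\cap B'$, its utility has a positive minimum on $\cV$. Thus $\Phi(\gamma)>0$, and $\cR^*(\cV)>\gamma$ by Lemma~\ref{lem:root} and Theorem~\ref{thm:general}.
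\end{proof}

\end{document}
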